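\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem*{thm}{Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\rr}{\mathfrak r}
\newcommand{\ul}{\underline{\lambda}}
\newcommand{\um}{\underline{\mu}}
\newcommand{\bd}{\mathbf d}
\newcommand{\bh}{\mathbf h}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\newcommand{\bu}{\mathbf u}
\newcommand{\tW}{\widetilde W}
\newcommand{\SB}[2]{{}^{#1}\mathcal R^{#2}}
\newcommand{\gpmod}{\textup{-gpmod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Seq}{Seq}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\gdim}{gdim}

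\title[Redotted Webster algebras and Soergel bimodules]{Redotted Webster algebras of type $A$\\ and singular Soergel bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We identify the projective modules over every redotted Webster algebra of finite type $A$, for arbitrary highest weights and over any commutative ring, with an explicit quotient of a category of singular Soergel bimodules. For symmetric powers there is no quotient, and every singular Soergel category of a symmetric group is obtained. For general weights we show that the quotient cannot be avoided.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two sets $I,J$ of simple transpositions in $S_n$ determine a category $\SB IJ$ of singular Soergel bimodules \cite{Soe,Wi}. Its Grothendieck group is a weight space in a tensor product of symmetric powers of the vector representation of quantum $\mathfrak{gl}_m$. Webster \cite{W1} categorified all tensor products of irreducible representations by diagram algebras with red and black strands.

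Khovanov and Sussan \cite{KS} studied a deformation $W(n,k)$ of Webster's algebra for $\mathfrak{sl}_2$ in which the $n$ red strands carry dots. For $k=1$, over an infinite field of characteristic other than $2$, they proved that its graded projective modules form the category $\SB{\emptyset}{J}$ with $S_J=S_k\times S_{n-k}$. They expected the same for all $k$, and Khovanov, Lauda, Sussan and Yonezawa \cite[Section 1]{KLSY} extended the conjecture to all representations of $\mathfrak{sl}_2$.

The closest earlier results are Webster's. He described the algebras for tensor powers of $\mathbb C^2$ through the geometry of Grassmannians \cite{W2}. In \cite{W4} he realized the deformed algebras for symmetric powers of $\mathbb C^m$ by complex sheaves on spaces of quiver representations, and restricted these sheaves to partial flag varieties. Relations with parabolic category $\mathcal O$ appear in \cite{W1,MW}. Certain regular anti-spherical categories have been compared with quiver Hecke algebras and arc algebras in \cite{BCH,BDHS}.

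Here we allow all highest weights for $\mathfrak{gl}_m$, all weight spaces and all commutative ground rings $\Bbbk$. In Section~\ref{s:alg} we define the redotted Webster algebra $W(\ul,\bk)$. Its red strands are labeled by partitions $\ul=(\lambda^1,\ldots,\lambda^\ell)$, and it has $k_i$ black strands labeled $i$. A composition $\bd$ of $n$ is regarded as a list of one-row partitions. Let $I(\bd)\subset\{1,\ldots,n-1\}$ be the subset with $S_{I(\bd)}=S_{d_1}\times S_{d_2}\times\cdots$, and put
\[
J(\bk)=\{1,\ldots,n-1\}\setminus\{k_1,\ldots,k_{m-1}\}.
\]
We call $\bk$ \emph{decreasing} if $n\geq k_1\geq\cdots\geq k_{m-1}$. After preparations in Sections~\ref{s:thin} and~\ref{s:soergel}, we prove the following in Section~\ref{s:sym}.

\begin{thm}
For decreasing $\bk$ there is an equivalence $W(\bd,\bk)\gpmod\simeq\SB{I(\bd)}{J(\bk)}$ over any commutative ring.
\end{thm}

Every pair $I,J$ occurs here, and the case $m=2$ is the conjecture of \cite{KS,KLSY}. In characteristic zero this statement should be credited to Webster \cite{W4}. Our proof is algebraic and works over $\Z$.

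Section~\ref{s:general} contains the main result. Given any $\ul$, let $\bd$ be the list of all its rows. We define a quotient $\mathcal N_{\ul}^J$ of $\SB{I(\bd)}J$ by killing the bimodules that are too singular, in the dominance order, for one of the $\lambda^j$. Put $k_i^+=k_i+\sum_j(\lambda^j_{i+1}+\cdots+\lambda^j_m)$.

\begin{thm}
For every $\ul$, and over any commutative ring, there is an equivalence
\[
W(\ul,\bk)\gpmod\simeq\mathcal N_{\ul}^{J(\bk^+)}
\]
if $\bk^+$ is decreasing. Otherwise $W(\ul,\bk)=0$.
\end{thm}

For exterior powers the right side is the singular anti-spherical category of an arbitrary parabolic subgroup of $S_n$. The proof replaces each red strand by a cable of red and black strands. In Section~\ref{s:sharp} we show that the first theorem has no extension to general weights without a quotient.

\begin{thm}
Let $\Bbbk$ be a field. Suppose that each $\lambda^j$ has fewer than $m$ rows and that $\sum_j\lambda^j$ is not a fundamental weight. The non-zero categories $W(\ul,\bk)\gpmod$ are all of the form $\SB IJ$ if and only if $\sum_j\lambda^j$ is a multiple of $\omega_1$ or of $\omega_{m-1}$.
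\end{thm}

The proofs use the basis theorem and the Serre relations for quiver Hecke algebras, together with classical representation theory of $\mathfrak{gl}_m(\Q)$. They do not use the classification of indecomposable bimodules.

\section{Algebras $W(\ul,\bk)$}\label{s:alg}

\subsection{Conventions}
The ground ring $\Bbbk$ is commutative. Put $R=\Bbbk[x_1,\ldots,x_n]$ with $\deg x_j=2$. The shift $\langle r\rangle$ raises degrees by $r$, and $\Hom$ includes maps of all degrees. Equivalences commute with shifts. We write $W\gpmod$ for the finitely generated graded projective right $W$-modules. All our diagram algebras are isomorphic to their opposites.

For a set $\mathcal X$ of graded bimodules, $\add\mathcal X$ consists of the summands of finite sums of shifts of its members. Thus $M\in\add\mathcal X$ exactly when $\mathrm{Id}_M$ is a sum of maps factoring through members of $\mathcal X$.

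\subsection{The algebra $W(\ul,\bk)$}
Fix $m\geq2$, non-empty partitions $\lambda^1,\ldots,\lambda^\ell$ with at most $m$ rows, and $\bk\in\Z_{\geq0}^{m-1}$. For $1\le j\le\ell$ and $1\leq i\leq m$ let $a_{j,i}(t)$ be a generic monic polynomial of degree $\lambda^j_i-\lambda^j_{i+1}$. Let $A=A_{\ul}$ be the polynomial ring over $\Bbbk$ in all their non-leading coefficients. It is graded so that the $a_{j,i}(t)$ are homogeneous when $\deg t=2$. These coefficients are the red dots.

The set $\Seq(\ul,\bk)$ consists of the sequences $\bi$ containing \emph{red} entries $\rr_1,\ldots,\rr_\ell$, once each and in this order, and $k_i$ \emph{black} entries $i$ for $1\le i<m$. For entries $u,v$, not both red, define $Q_{uv}(y,z)=Q_{vu}(z,y)$ by
\[
Q_{ii}=0,\qquad Q_{i+1,i}=y-z,\qquad Q_{ii'}=1\quad(|i-i'|>1),\qquad Q_{i\rr_j}=a_{j,i}(y).
\]
The $A$-algebra $\tW(\ul,\bk)$ has generators $e(\bi)$, dots $y_p$ and crossings $\psi_p$, where $p$ is a position. The relations are as follows.
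\begin{enumerate}
\item The $e(\bi)$ are orthogonal idempotents with sum $1$. The $y_p$ commute with them and with each other, and $y_pe(\bi)=0$ if $i_p$ is red.
\item $\psi_pe(\bi)=0$ if $i_p,i_{p+1}$ are both red. Otherwise $\psi_pe(\bi)=e(s_p\bi)\psi_p$ and $\psi_p^2e(\bi)=Q_{i_pi_{p+1}}(y_p,y_{p+1})e(\bi)$.
\item $\psi_p$ commutes with $y_r$ for $r\ne p,p+1$ and with $\psi_r$ for $|p-r|>1$.
\item $(y_p\psi_p-\psi_py_{p+1})e(\bi)=(\psi_py_p-y_{p+1}\psi_p)e(\bi)=\delta_{i_p,i_{p+1}}e(\bi)$.
\item $(\psi_p\psi_{p+1}\psi_p-\psi_{p+1}\psi_p\psi_{p+1})e(\bi)$ is zero unless $i_p=i_{p+2}$, when it equals
\[
\frac{Q_{i_pi_{p+1}}(y_p,y_{p+1})-Q_{i_pi_{p+1}}(y_{p+2},y_{p+1})}{y_p-y_{p+2}}\,e(\bi).
\]
\end{enumerate}
A dot $y_p$ has degree $2$. A crossing has degree $-2$ if its labels are equal, and otherwise its degree is that of the polynomial $Q$ in $y,z$. Diagrams are read from bottom to top, and $*$ is the anti-involution fixing the generators. With no red strands we get the quiver Hecke algebra $H(\bk)$ of \cite{KL1,Ro1}.

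The \emph{cyclotomic ideal} is generated by the $e(\bi)$ with $i_1$ black, and $W(\ul,\bk)$ is the quotient by it. Setting the red dots to zero gives Webster's algebra \cite{W1}. The deformation is a case of those in \cite{W3}.

\begin{remark}
For $m=2$ and $n$ partitions $(1)$ this is $W(n,k)$. In the arXiv version of \cite{KS}, relation (5) with a red middle strand is printed with the opposite sign. The relation is vacuous for $k=1$. Multiplying it by $\psi_p$ shows that the sign above is the one compatible with the other relations.
\end{remark}

\subsection{A representation and a basis}
Let $\Pol(\bi)=A[y_p\mid i_p\text{ black}]$. Dots act on $\bigoplus_\bi\Pol(\bi)$ by multiplication. For $g\in\Pol(\bi)$, with $i_p,i_{p+1}$ not both red, put
\begin{equation}\label{e:pol}
\psi_pg=\begin{cases}
(g-s_pg)/(y_p-y_{p+1})&\text{if }i_p=i_{p+1},\\
s_p\bigl(Q_{i_pi_{p+1}}(y_p,y_{p+1})g\bigr)&\text{if }i_p=i_{p+1}+1\text{ or }i_{p+1}\text{ is red},\\
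s_pg&\text{otherwise.}
\end{cases}
\end{equation}
We use the basis theorem of \cite{KL1,Ro1}, extended to red strands in \cite{W1,W3}.

\begin{prop}\label{p:basis}
For each permutation $w$ with $w\bi=\bj$ choose any reduced expression, and let $\psi_w$ be the corresponding product of crossings. The elements $\psi_we(\bi)$ are a basis of $e(\bj)\tW(\ul,\bk)e(\bi)$ as a right $\Pol(\bi)$-module, and also as a left $\Pol(\bj)$-module. Formula \eqref{e:pol} defines a representation, which is faithful if $\Bbbk$ is a domain.
\end{prop}

The usual proof applies over any domain. The relations straighten every diagram, and the operators $\psi_w$ are triangular with respect to the permutation operators over the field of rational functions. For other rings the basis is obtained by base change from $\Z$.

\subsection{A subalgebra}
Divide the list $\ul$ into consecutive groups, and let $\um$ be the list of their sums. Multiplying the polynomials within each group makes $A_{\ul}$ a finite free $A_{\um}$-algebra. Let $e$ be the sum of the $e(\bi)$ in which the red entries of each group are adjacent.

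\begin{lemma}\label{l:merge}
There is an isomorphism $eW(\ul,\bk)e\cong A_{\ul}\otimes_{A_{\um}}W(\um,\bk)$.
\end{lemma}

\begin{proof}
It is enough to work over $\Z$. In \eqref{e:pol}, crossing a whole group acts as crossing the merged strand. Proposition~\ref{p:basis} therefore gives the isomorphism for $\tW$.

Suppose that $e(\bi)$ occurs in $e$ and that $\bj$ begins with a black entry. For a basis of $e(\bj)\tW e(\bi)$ choose reduced expressions that begin by pulling the relevant black strand to the far left. After this step the groups are still adjacent. Hence the cyclotomic ideals correspond.
\end{proof}

\section{Properties of $W(1^n,\bk)$}\label{s:thin}

In this section there are $n$ red strands labeled $(1)$. Thus $A=R$ and $a_{j,1}(t)=t-x_j$. Write $W=W(1^n,\bk)$.

\subsection{Tableaux}
A \emph{shape} is an element $c\in\{0,\ldots,m-1\}^n$ with $\#\{j\mid c_j\geq i\}=k_i$ for $1\le i<m$. Its $j$th \emph{row} is $(\rr_j,1,2,\ldots,c_j)$, and $\bi_c$ is the concatenation of its rows. A \emph{tableau} $T$ on $\bi$, with $\sh T=c$, is a partition of $\bi$ into subsequences equal to these rows. The only tableau of shape $c$ on $\bi_c$ is the obvious one, as one sees by starting from the last row.

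Let $\psi_T\in e(\bi_c)We(\bi)$ be a reduced diagram that sorts $\bi$ into the rows of $T$. Suppose that position $p$ has a black entry $i$ and lies in row $j$. Consider the parts of the rows $j'>j$ that lie to the left of $p$. Let $\alpha_p$ count those equal to $(\rr_{j'},1,\ldots,i-1)$, and let $\beta_p$ count those equal to $(\rr_{j'},1,\ldots,i)$. Put $\alpha(T)=\sum_p\alpha_p$ and $\beta(T)=\sum_p\beta_p$.

The crossings of $\psi_T$ are exactly those between such a strand $p$ and these parts of rows. Give polynomials their usual grading, with variables in degree $2$. Adding the contributions in \eqref{e:pol}, we find that
\begin{equation}\label{e:deg}
\psi_T\text{ acts with degree }-2\beta(T),\qquad\psi_T^*\text{ acts with degree }2\alpha(T).
\end{equation}

\subsection{A spanning set}
The following set is a deformed case of the cellular basis of Stroppel and Webster \cite{SW}.

\begin{prop}\label{p:span}
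The $R$-module $e(\bj)We(\bi)$ is spanned by the $\psi_S^*\psi_T$, where $S$ and $T$ are tableaux of the same shape on $\bj$ and $\bi$. Over a field, the number of graded simple $W$-modules up to shift is at most the number of shapes.
\end{prop}

\begin{proof}
Let $\kappa(\bi)$ count the pairs of a red entry and a black entry to its right. Let $W_{<\kappa}$ be the ideal generated by the $e(\bj)$ with $\kappa(\bj)<\kappa$. We compute modulo $W_{<\kappa}$, for sequences with $\kappa(\bi)=\kappa$. Suppose that $\bi$ has consecutive entries $(\rr_j,1,\ldots,h,i)$ with $h\geq0$ and $i$ black.

(a) If $i>h+1$, the last strand moves invertibly to the left of $\rr_j$. So $e(\bi)\equiv0$.

(b) If $i=h+1$, the double crossing of the last two strands passes through a sequence of type (a), or one of smaller $\kappa$. By induction on $h$, the dot on the last strand is congruent to $x_j$.

(c) If $i=h$, let $p,p+1$ be the last two positions. By (b) we have $\psi_pe(\bi)=\psi_p(y_p-x_j)\psi_pe(\bi)\equiv0$. Relation (4) gives $e(\bi)\equiv0$.

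(d) If $i<h$, move the last strand invertibly until it follows $i+1$. Relation (5) for $(i,i+1,i)$ expresses the resulting idempotent by diagrams passing through sequences of types (a) and (c). So $e(\bi)\equiv0$.

Thus $e(\bi)\equiv0$ unless $\bi=\bi_c$ for some $c$, and all dots on $\bi_c$ reduce to elements of $R$.

Now take a basis diagram with top $\bi_c$ and arbitrary bottom, where $\kappa(\bi_c)=\kappa$. If two strands ending next to each other in one row cross, choose the reduced expression with that crossing on top. The sequence just below it has type (a) or smaller $\kappa$, so the diagram is congruent to zero. The remaining permutations are those of the $\psi_T$. Hence the $\psi_T$ span $e(\bi_c)W$ modulo $W_{<\kappa}$, and the $\psi_S^*\psi_T$ span $W_{<\kappa+1}/W_{<\kappa}$. This proves the first claim.

For a graded simple module choose $e(\bi)$ acting non-trivially with $\kappa=\kappa(\bi)$ minimal. Then $\bi=\bi_c$. The ring $e(\bi_c)(W/W_{<\kappa})e(\bi_c)$ is a quotient of $R$, so $c$ determines the module up to shift.
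\end{proof}

With Lemma~\ref{l:merge}, this shows that $W(\bd,\bk)=0$ for every composition $\bd$ unless $\bk$ is decreasing.

\section{Singular Soergel bimodules}\label{s:soergel}

\subsection{Definitions}
Let $R^I$ be the ring of $S_I$-invariants. A chain of subsets $I=I_1\subseteq J_1\supseteq I_2\subseteq\cdots\supseteq I_r=J$ defines the \emph{Bott--Samelson bimodule}
\begin{equation}\label{e:BS}
R^{I_1}\otimes_{R^{J_1}}R^{I_2}\otimes_{R^{J_2}}\cdots\otimes_{R^{J_{r-1}}}R^{I_r}.
\end{equation}
As in \cite{Wi}, the category $\SB IJ$ is obtained by applying $\add$ to these $(R^I,R^J)$-bimodules.

Let $\bk$ be decreasing, with $k_0=n$ and $k_m=0$. Then $R^{J(\bk)}$ is the polynomial ring in the non-leading coefficients of
\[
G_i(t)=\prod_{k_i<h\leq k_{i-1}}(t-x_h),\qquad1\leq i\leq m.
\]
For a shape $c$, the \emph{standard bimodule} $R_c$ is $R$ with $G_i(t)$ acting on the right as $\prod_{c_j=i-1}(t-x_j)$.

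\subsection{The bimodules $C(\bi)$}
Fix a composition $\bd$ of $n$ and put $I=I(\bd)$, $J=J(\bk)$. Identify $A_\bd$ with $R^I$ by letting $a_j=a_{j,1}$ have the $j$th block of variables as its roots.

For an initial segment of $\bi\in\Seq(\bd,\bk)$, let $f_0(t)$ be the product of the $a_j(t)$ over its red entries. Let $f_i(t)$ be the product of the $t-y_p$ over its entries $i$, and put $f_m=1$. Define $C(\bi)$ as the quotient ring of $\Pol(\bi)$ by the conditions
\[
f_i\text{ divides }f_{i-1},\quad\text{for every $i$ and every initial segment.}
\]
This means that the coefficients of all remainders are set to zero. In particular $C(\bi)=0$ if $i_1$ is black or if $\bk$ is not decreasing.

Put $g_i=f_{i-1}/f_i$. The rings can be built one entry at a time:
\begin{align}
C(\bh\,\rr_j)&=C(\bh)[\text{coefficients of }a_j],&&g_1\text{ becomes }g_1a_j,\label{e:red}\\
C(\bh\,i)&=C(\bh)[y]/(g_i(y)),&&(g_i,g_{i+1})\text{ becomes }\Bigl(\frac{g_i}{t-y},(t-y)g_{i+1}\Bigr).\label{e:black}
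\end{align}
So $C(\bi)$ is finite free over $R^I$. We let $G_i$ act on the right as the polynomial $g_i$ of the whole sequence.

The bimodule $C(\bi)$ is zero or Bott--Samelson. Indeed, \eqref{e:red} adds a block of variables and then restricts the right action. If \eqref{e:black} changes $J,G_i$ to $J',G'_i$, it is tensoring with the flag bimodule of \cite{KL2},
\begin{equation}\label{e:flag}
R^{J\cap J'}=R^J[y]/(G_i(y))=R^{J'}[y]/(G'_{i+1}(y)).
\end{equation}

Let $N(\bi)$ count the pairs of an entry $i$ and an entry $i+1$ to its right, with $\rr_j$ counted as $d_j$ entries $0$. Put $P=\bigoplus_\bi C(\bi)\langle-N(\bi)\rangle$. The next lemma extends representations found in \cite{KS,W2}.

\begin{lemma}\label{l:action}
Formula \eqref{e:pol} induces a homomorphism of graded algebras
\[
\Phi\colon W(\bd,\bk)\to\End_{(R^I,R^J)}(P).
\]
\end{lemma}

\begin{proof}
Consider $\psi_p$, and let $\mathfrak a$ be the ideal imposed by all initial segments except the one ending at $p$. The operator $s_p$ carries its generators to the corresponding generators for $s_p\bi$. If $i_p=i_{p+1}$ it fixes them. So $\psi_p$ respects these ideals.

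If $i_p$ is red there is no further condition. If $i_p=i$, the further condition is $g_i(y_p)=0$, with $g_i$ taken at position $p-1$. It follows from the conditions at $p+1$ unless the entry $i_{p+1}$ contributes to $f_{i-1}$. In that case those conditions give $g_i(y_p)Q_{i_pi_{p+1}}(y_p,y_{p+1})\in\mathfrak a$, and $\psi_p$ multiplies by this $Q$. Thus $\psi_p$ descends.

It commutes with the coefficients of the $f_i$ of the whole sequence, hence with $R^J$. The shifts $N(\bi)$ give each crossing its correct degree.
\end{proof}

\subsection{Filtrations}
Let $\bd=1^n$, let $\Bbbk$ be a field, and let $K$ be the fraction field of $R$.

\begin{lemma}\label{l:filt}
There is a ring isomorphism $K\otimes_RC(\bi)\cong\prod_TK$, indexed by the tableaux on $\bi$. In the factor $T$ the dots of row $j$ equal $x_j$, and the bimodule is $K\otimes_RR_{\sh T}$. Moreover, coefficient by coefficient,
\begin{equation}\label{e:bound}
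\gdim\Hom(C(\bi),C(\bj))\leq\sum_{S,T}q^{2\alpha(S)-2\beta(T)}\gdim R,
\end{equation}
where $S,T$ are tableaux of equal shape on $\bj,\bi$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{e:black} and the Chinese remainder theorem.

Appending an entry is an exact functor. A red entry sends $R_c$ to $R_{(c,0)}$, and a black entry $i$ sends it to $R[y]/\prod_{c_j=i-1}(y-x_j)$. Filter the latter by the partial products of these linear factors, taken in decreasing order of $j$. Writing $\epsilon_j$ for the $j$th unit vector, the subquotients are
\[
R_{c+\epsilon_j}\langle2\,\#\{j'>j\mid c_{j'}=i-1\}\rangle,\qquad c_j=i-1.
\]
Hence $C(\bj)$ has a filtration with subquotients $R_{\sh S}\langle2\alpha(S)\rangle$. By left exactness of $\Hom$ it remains to prove
\[
\gdim\Hom(C(\bi),R_c)\leq\sum_{\sh T=c}q^{-2\beta(T)}\gdim R.
\]
We use induction on the length of $\bi$, and may assume $C(\bi)\neq0$.

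Suppose that $\bi=\bh\,\rr_n$. The right action of $G_1(t)$, evaluated at the left action of $x_n$, kills $C(\bi)$. So there are no maps unless $c=(c',0)$. In that case division by $t-x_n$ recovers the previous right action on both bimodules. The space of maps is then $\Hom(C(\bh),R_{c'})[x_n]$.

Suppose that $\bi=\bh\,i$. By adjunction and \eqref{e:flag},
\[
\Hom(C(\bi),R_c)=\Hom\Bigl(C(\bh),\Hom_R\bigl(R[y]/\textstyle\prod_{c_j=i}(y-x_j),R\bigr)\Bigr).
\]
The dual of a filtration by partial products gives the target the subquotients
\[
R_{c-\epsilon_j}\langle-2\,\#\{j'>j\mid c_{j'}=i\}\rangle,\qquad c_j=i.
\]
Left exactness completes the induction.
\end{proof}

\section{An equivalence between $W(\bd,\bk)\gpmod$ and $\SB IJ$}\label{s:sym}

We keep $I=I(\bd)$ and $J=J(\bk)$, with $\bk$ decreasing.

\subsection{Morphisms}
The count below is in the spirit of Libedinsky's light leaves \cite{Li}.

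\begin{prop}\label{p:ff}
The map $\Phi$ is an isomorphism over every commutative ring.
\end{prop}

\begin{proof}
First let $\bd=1^n$ and let $\Bbbk$ be a field. By Lemma~\ref{l:filt}, $K\otimes_R\End(P)$ is a product of matrix algebras, one for each shape, with rows and columns indexed by tableaux. The image of $K\otimes\Phi$ contains all diagonal matrix units, since it contains multiplication by $K\otimes_R C(\bi)$.

Let $T'$ arise from $T$ by exchanging adjacent entries from rows $j\neq j'$, not both red. The corresponding matrix entry of the crossing is $1$ or $\pm(x_j-x_{j'})^{\pm1}$. Such exchanges connect every tableau of shape $c$ to the one on $\bi_c$. Therefore $K\otimes\Phi$ is surjective.

Let $\mathcal F$ be the free $R$-module on the pairs $(S,T)$ in \eqref{e:bound}, placed in degree $2\alpha(S)-2\beta(T)$. Proposition~\ref{p:span} gives maps
\[
\mathcal F\twoheadrightarrow e(\bj)We(\bi)\to\Hom(C(\bi),C(\bj)),
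\]
whose composite has degree zero by \eqref{e:deg}. Over $K$ it is a surjection between spaces of equal dimension. So it is injective, and then bijective by \eqref{e:bound}. This settles the case of a field.

Over $\Z$ consider the complex
\[
0\to\mathcal F\to\Hom_R(C(\bi),C(\bj))\to\Hom_R(C(\bi),C(\bj))^{\oplus n},
\]
whose last map takes commutators with the $n$ generators of $R^J$. With suitable shifts, each degree is a complex of finitely generated free abelian groups. It is exact after tensoring with any field. Hence the first map is a split injection, and so is the map induced on its cokernel. The complex therefore stays exact over every $\Bbbk$. Together with Proposition~\ref{p:span}, this proves the claim for $\bd=1^n$.

For general $\bd$, the bimodule $R\otimes_{R^I}C(\bi)$ is $C(\bi')$, where $\bi'$ has $d_j$ adjacent red entries in place of $\rr_j$. By Lemma~\ref{l:merge}, $R\otimes_{R^I}\Phi$ is a corner of the isomorphism for $1^n$. Since $R$ is finite free over $R^I$, the map $\Phi$ is an isomorphism.
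\end{proof}

\subsection{Objects}
Put $\nu_i=k_{i-1}-k_i$. Let $\bu(\nu)$ be the concatenation, for $i=m,m-1,\ldots,1$ with $\nu_i>0$, of the sequences
\[
(\rr,\,1^{\nu_i},\,2^{\nu_i},\ldots,(i-1)^{\nu_i}).
\]
Here exponents denote repetition, and the red entry has label $(\nu_i)$. By \eqref{e:red} and \eqref{e:black}, this piece places a generic polynomial in $g_1$ and moves it, root by root, to $g_i$. So the left and right actions of $R^J$ on $C(\bu(\nu))$ agree, and
\begin{equation}\label{e:unit}
C(\bu(\nu))\text{ is a non-zero finite sum of shifts of the bimodule }R^J.
\end{equation}

To treat restriction we view a red strand labeled $(1)$ as a black strand with the new label $0$, as in \cite{W4,Yo}.

\begin{lemma}\label{l:zero}
In the quiver Hecke algebra over $\Z$ with labels $0,1,\ldots,m-1$, the idempotents whose entries $0$ are all adjacent generate the unit ideal.
\end{lemma}

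\begin{proof}
The algebra is finitely generated over $\Z$ in each degree, and finite over its central subring of symmetric polynomials. If the quotient by the ideal is non-zero, it therefore has a non-zero finite-dimensional graded module $X$ over a finite field.

The function $\bu\mapsto\dim e(\bu)X$ satisfies the Serre relations \cite[Section 2.5]{KL1}. That is, it defines a linear form on $U(\mathfrak n)$, where $\mathfrak n\subset\mathfrak{sl}_{m+1}(\Q)$ is generated by the Chevalley generators $F_0,\ldots,F_{m-1}$.

Write $\mathfrak n=\mathfrak n'\ltimes V$. Here $\mathfrak n'$ is generated by $F_1,\ldots,F_{m-1}$, and the abelian ideal $V$ is the vector representation, generated by $F_0$. The part of $U(\mathfrak n)$ of degree $d$ in $F_0$ is $U(\mathfrak n')S^dV$, and $S^dV$ is generated by $F_0^d$ under the adjoint action of $\mathfrak n'$. So this part equals $U(\mathfrak n')F_0^dU(\mathfrak n')$. The form vanishes on it, and hence $X=0$, a contradiction.
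\end{proof}

\begin{theorem}\label{t:sym}
Over every commutative ring, $\SB IJ=\add P$, and
\[
\mathbb V=\Hom(P,-)\colon\SB IJ\to W(\bd,\bk)\gpmod
\]
is an equivalence. Morphism spaces between Bott--Samelson bimodules commute with base change from $\Z$.
\end{theorem}

\begin{proof}
By Proposition~\ref{p:ff} only the first claim needs proof. Fix $\bk$ and let $\bd$ vary. Every bimodule \eqref{e:BS} arises from $R^J$ by inducing and restricting the left action. The bimodule $R^J$ is covered by \eqref{e:unit}. Induction sends each $C(\bi)$ to another such bimodule, by splitting red entries.

It remains to restrict $C(\bi)$ to $R^{I'}$ for $I\subset I'$. Since $C(\bi)$ is a summand of $R\otimes_{R^I}C(\bi)$, we may assume $I=\emptyset$. Give the red strands the label $0$. Then \eqref{e:pol} extends to the algebra of Lemma~\ref{l:zero}, with the crossing of adjacent $\rr_j,\rr_{j+1}$ acting as the divided difference in $x_j,x_{j+1}$. This operator descends to $C(\bi)$ as in Lemma~\ref{l:action}. It commutes with $R^J$, and with $R^{I'}$ if $j\in I'$.

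For each block of $I'$, apply Lemma~\ref{l:zero} to the segment of $\bi$ running from its first to its last red entry. The identity of $C(\bi)$ becomes a sum of $(R^{I'},R^J)$-maps through bimodules $C(\bi')$ in which the red entries of each block are adjacent. Such a bimodule is $R\otimes_{R^{I'}}C(\bj)$ for the merged sequence $\bj$. Its restriction is a sum of shifts of $C(\bj)$.
\end{proof}

\subsection{The braid group actions}
Let $\bd=1^n$. Let $W^p\subset eWe$ be the subalgebra obtained in Lemma~\ref{l:merge} by merging $\rr_p$ and $\rr_{p+1}$. Following \cite{KS}, put
\[
W_p=We\otimes_{W^p}eW\langle-1\rangle,\qquad B_p=R\otimes_{R^{\{p\}}}R\langle-1\rangle.
\]
The next result identifies the two braid group actions considered in \cite{KS}. For the analogue with complex sheaves see \cite{W4}.

\begin{corollary}
There is a natural isomorphism $\mathbb V(B_p\otimes_RM)\cong\mathbb V(M)\otimes_WW_p$. It identifies the action of Rouquier's complex $B_p\langle1\rangle\to R$ \cite{Ro2} with that of $W_p\langle1\rangle\to W$, both maps being multiplication.
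\end{corollary}

\begin{proof}
Let $P'$ be the bimodule $P$ for $W^p$, so that $R\otimes_{R^{\{p\}}}P'=eP$. The restriction of $M$ lies in $\add P'$. Hence composition gives an isomorphism
\[
\Hom(P',M)\otimes_{W^p}\Hom(P,eP)\to\Hom(P,R\otimes_{R^{\{p\}}}M).
\]
By adjunction its source is $\mathbb V(M)e\otimes_{W^p}eW$, and the counit of the adjunction becomes multiplication.
\end{proof}

\subsection{Characters}
Let $V=\Q^m$ have basis $v_0,\ldots,v_{m-1}$, with lowering operators $F_iv_h=\delta_{h,i-1}v_i$. Over a field, for $M\in\SB IJ$, the bimodule $K\otimes_{R^I}M$ is a sum of copies of the $K\otimes_RR_c$. If their multiplicities are $m_c$, put
\[
\ch M=\sum_cm_c\,v_{c_1}\otimes\cdots\otimes v_{c_n}\in(V^{\otimes n})^{S_I}.
\]
This is a vector of weight $\nu$. Induction of the left action preserves $\ch$. Restriction to $R^{I'}$ applies $\sum_{w\in S_{I'}/S_I}w$, because $K\otimes_{R^{I'}}R^I=\prod_wK$. In particular the character of \eqref{e:BS} does not depend on the field.

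Write $\chi(\bi)=\ch C(\bi)$. Then
\[
\chi(\bh\,i)=F_i\chi(\bh),\qquad\chi(\bh\,\rr_j)=\chi(\bh)\otimes v_0^{\otimes d_j}.
\]

\begin{lemma}\label{l:concat}
Let $\bh$ and $\bu$ run over two sets of sequences, each set having a fixed list of red labels. Suppose that the $\chi(\bh)$ span a subspace $X$ stable under the $F_i$, and that the second set is closed under deleting black entries. Then the $\chi(\bh\bu)$ span $X\otimes\operatorname{span}\{\chi(\bu)\}$. In particular, as $\bk$ varies, the $\chi(\bi)$ span $(V^{\otimes n})^{S_I}$.
\end{lemma}

\begin{proof}
The vector $\chi(\bh\bu)-\chi(\bh)\otimes\chi(\bu)$ is a sum of elements of $X\otimes\chi(\bu')$, with $\bu'$ obtained from $\bu$ by deleting at least one black entry. Use induction on the length of $\bu$. The last claim follows since $v_0^{\otimes d}$ generates the symmetric tensors under the $F_i$.
\end{proof}

\begin{prop}\label{p:crit}
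Let $M$ and the members of $\mathcal X$ be Bott--Samelson bimodules in $\SB IJ$. If $\ch M$ lies in the $\Q$-span of $\ch\mathcal X$, then $M\in\add\mathcal X$ over every commutative ring.
\end{prop}

\begin{proof}
Over a field the category is Krull--Schmidt. Let $\mathcal K$ be the $\Q$-vector space on its indecomposable objects up to shift. If $I=\emptyset$, then $\dim\mathcal K$ is at most the number of shapes, by Theorem~\ref{t:sym} and Proposition~\ref{p:span}. By Lemma~\ref{l:concat}, $\ch$ maps $\mathcal K$ onto a weight space of that dimension, so it is injective. It is then injective for every $I$, because induction to $R$ followed by restriction multiplies classes by $|S_I|$. Hence every indecomposable summand of $M$ occurs, up to shift, in a member of $\mathcal X$.

Over $\Z$, take the degree zero part of $\End(M)$ modulo maps factoring through $\add\mathcal X$. This abelian group is finitely generated. It vanishes modulo every prime by the case of a field and Theorem~\ref{t:sym}. So it is zero, and the claim follows by base change.
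\end{proof}

\section{Arbitrary highest weights}\label{s:general}

\subsection{The category $\mathcal N_{\ul}^J$}
Fix $\ul$, and put $n_j=|\lambda^j|$ and $n=\sum_jn_j$. Let $\bd^j$ list the non-zero terms of $(\lambda^j_m,\ldots,\lambda^j_1)$, and let $\bd$ be the concatenation of the $\bd^j$. Put
\[
I=I(\bd)\subset L=I(n_1,\ldots,n_\ell),\qquad\gamma^j_i=\lambda^j_{i+1}+\cdots+\lambda^j_m,\qquad\bk^+=\bk+\sum_j\gamma^j.
\]
The block sizes of a subset $I'\subset L$ give a partition $\mu^j$ of each $n_j$. We call $I'$ \emph{large} if $\mu^j\not\leq\lambda^j$ in the dominance order for some $j$.

A bimodule \eqref{e:BS} is \emph{negligible} if its chain reaches a large subset before leaving $L$. That is, for some $h$ the subsets $I_1,J_1,\ldots,I_h$ lie in $L$ and $I_h$ is large. Define $\mathcal N_{\ul}^J$ as the idempotent completion of the quotient of $\SB IJ$ by the maps factoring through sums of shifts of negligible bimodules.

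We need two other families of bimodules. First, replace two adjacent blocks $(\lambda^j_{i+1},\lambda^j_i)$ of $I$ by $(\lambda^j_{i+1}-1,\lambda^j_i+1)$. The resulting subset $I'$ is large. We call the negligible bimodules $R^{I\cap I'}\otimes_{R^{I'}}M$, for such $I'$ and Bott--Samelson $M$, \emph{elementary}.

Second, the $j$th \emph{zone} of a sequence with red labels $\bd$ is its segment from the first to the last red entry belonging to $\bd^j$. The sequence is \emph{deficient} if, for some $i$ and $j$, zone $j$ has fewer than $\gamma^j_i$ entries $i$. In any of the algebras below, $\mathcal J$ denotes the ideal generated by the deficient idempotents.

\begin{prop}\label{p:ideal}
The negligible bimodules, the elementary bimodules and the deficient $C(\bi)$ have the same closure under $\add$. Hence, for decreasing $\bk^+$,
\[
\mathcal N_{\ul}^{J(\bk^+)}\simeq\bigl(W(\bd,\bk^+)/\mathcal J\bigr)\gpmod.
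\]
\end{prop}

\begin{proof}
Write $(V^{\otimes n})^{S_I}=Y_1\otimes\cdots\otimes Y_\ell$, where $Y_j\cong\bigotimes_iS^{\lambda^j_i}V$. We use the decomposition $S(V\otimes\Q^m)=\bigoplus_\mu V_\mu\otimes V_\mu$ under two copies of $\mathfrak{gl}_m$ \cite{Ho}. The space $Y_j$ is its $\lambda^j$-weight space for the second copy. Thus
\[
Y_j=V_{\lambda^j}\oplus Z_j,
\]
where $Z_j$ is a sum of modules $V_\mu$ with $\mu>\lambda^j$. Moreover $Z_j$ is the sum of the images of the lowering operators of the second copy. Put $Z=\sum_jY_1\otimes\cdots\otimes Z_j\otimes\cdots\otimes Y_\ell$. By Proposition~\ref{p:crit}, it suffices to show that the characters of each family span $Z$ as the weight varies.

A negligible character lies in $\Q S_L\cdot(V^{\otimes n})^{S_{I'}}$ for a large $I'$. By Young's rule this $\mathfrak{gl}_m^{\oplus\ell}$-module does not contain $V_{\lambda^1}\otimes\cdots\otimes V_{\lambda^\ell}$. So the character lies in $Z$.

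The elementary characters span the images of the symmetrization maps $(V^{\otimes n})^{S_{I'}}\to(V^{\otimes n})^{S_I}$. Up to non-zero scalars these maps are the lowering operators just mentioned. So the first two families both span $Z$.

For the third family, first take sequences with red labels $\bd^j$ only. Having fewer than $\gamma^j_i$ entries $i$ in total, for some $i$, means having weight $\not\leq\lambda^j$. The character of a deficient zone therefore lies in $Z_j$. Black entries before the zone make the character zero, and black entries after it preserve $Z_j$. Conversely, the deficient characters span an $F_i$-stable space containing every weight space of weight $\not\leq\lambda^j$. It contains the highest weight vectors of $Z_j$, so it equals $Z_j$. Lemma~\ref{l:concat} now shows that the sequences deficient in zone $j$ span $Y_1\otimes\cdots\otimes Z_j\otimes\cdots\otimes Y_\ell$.

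The equivalence follows from Theorem~\ref{t:sym}.
\end{proof}

\subsection{One cable}
The $j$th \emph{cable} is the sequence $\bu_j=\bu(\lambda^j)$ of \eqref{e:unit}. It begins and ends with a red entry and has exactly $\gamma^j_i$ entries $i$. Let $f_{j,i}(t)$ be its polynomials $f_i(t)$. Put
\[
U_j=\tW(\bd^j,\gamma^j)/\mathcal J,\qquad D_j=e(\bu_j)U_je(\bu_j).
\]

\begin{lemma}\label{l:cable}
The algebra $D_j$ is the endomorphism algebra of a non-zero graded free $A_{\lambda^j}$-module of finite rank. The coefficients of the $f_{j,i}$ lie in its center $A_{\lambda^j}$, and
\begin{equation}\label{e:ratio}
f_{j,i-1}f_{j,i+1}=a_{j,i}f_{j,i}^2,\qquad1\leq i<m.
\end{equation}
\end{lemma}

\begin{proof}
We may take $\ell=1$, so that $I=J(\gamma^j)$. A sequence in $\Seq(\bd^j,\gamma^j)$ beginning with a black entry is deficient. By Proposition~\ref{p:ideal} and \eqref{e:unit}, $D_j$ is therefore a graded matrix algebra over $R^I/\mathfrak b$. Here $\mathfrak b$ is spanned by the endomorphisms of $R^I$ factoring through elementary bimodules.

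Consider the subset $I'$ obtained from rows $i$ and $i+1$. With $G'_i(t)=G_i(t)(t-y)$ we have
\[
E:=R^{I\cap I'}=R^I[y]/(G_{i+1}(y))=R^{I'}[y]/(G'_i(y)).
\]
Both extensions are Frobenius, with trace given by the top coefficient in $y$. Up to shifts, the functor $E\otimes_{R^{I'}}-$ thus has $E\otimes_{R^I}-$ as both left and right adjoint. Any composite $R^I\to E\otimes_{R^{I'}}M\to R^I$ can consequently be written as
\[
R^I\xrightarrow{\ \eta\ }E\otimes_{R^{I'}}E\xrightarrow{1\otimes h}E\otimes_{R^{I'}}E\xrightarrow{\ \varepsilon\ }R^I,
\]
where $h$ is an $(R^{I'},R^I)$-endomorphism of $E$. Every $h$ occurs, for $M=E$. The two subrings generate $E$, so $h$ is multiplication by an element of $E$.

The counit $\varepsilon$ is multiplication followed by the trace to $R^I$. The unit is $\eta(1)=\sum b\otimes b^\vee$, for dual bases over $R^{I'}$. The element $\sum bb^\vee$ is the derivative of $G'_i(t)$ at $t=y$, which is $G_i(y)$. So the composites are the elements $\operatorname{tr}_{E/R^I}(hG_i(y))$. The trace pairing is perfect, so they form the ideal generated by the coefficients of the remainder of $G_i$ modulo $G_{i+1}$.

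Hence $\mathfrak b$ imposes exactly the conditions $G_{i+1}\mid G_i$. The quotient is the polynomial ring in the non-leading coefficients of $a_{j,i}=G_i/G_{i+1}$, where $G_{m+1}=1$. Finally $f_{j,i}=G_{i+1}\cdots G_m$, which gives \eqref{e:ratio}.
\end{proof}

\subsection{Cabling a diagram}
Put $U=\tW(\bd,\bk^+)/\mathcal J$ and $D=D_1\otimes\cdots\otimes D_\ell$. Then $D$ is a graded matrix algebra over $A=A_{\ul}$. For $\bi\in\Seq(\ul,\bk)$ let $\bi^+$ be the sequence obtained by replacing each $\rr_j$ with $\bu_j$, and put $e^+=\sum_\bi e(\bi^+)$. The black strands of $\bi^+$ that come from $\bi$ are called \emph{outer}. A deficient zone stays deficient in a longer sequence, so $D$ maps to each $e(\bi^+)Ue(\bi^+)$.

We use the intertwiners familiar from the $R$-matrices of \cite{KKK}. Let
\[
\varphi_pe(\bi)=\begin{cases}(1-(y_p-y_{p+1})\psi_p)e(\bi)&\text{if }i_p=i_{p+1},\\ \psi_pe(\bi)&\text{otherwise.}\end{cases}
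\]
Consider an outer strand with label $i$ and dot $y$ passing through $\bu_j$, to the left or to the right. Let $\Psi^{\leftarrow},\Psi^{\rightarrow}$ be the corresponding products of $\psi$'s, and $\Theta^{\leftarrow},\Theta^{\rightarrow}$ the products of $\varphi$'s. All signs below depend only on $i$, $j$ and the direction.

\begin{lemma}\label{l:slide}
\begin{enumerate}
\item Dots and elements of $D_j$ slide through $\Theta^{\leftarrow}$ and $\Theta^{\rightarrow}$. A crossing of two outer strands slides through a pair of $\Theta^{\leftarrow}$'s. Also
\[
\Theta^{\rightarrow}\Theta^{\leftarrow}=\pm f_{j,i-1}(y)f_{j,i+1}(y).
\]
\item In $U$, dots slide through $\Psi^{\leftarrow}$ and $\Psi^{\rightarrow}$, and
\[
\Theta^{\leftarrow}=\pm f_{j,i}(y)\Psi^{\leftarrow},\qquad\Theta^{\rightarrow}=\pm f_{j,i}(y)\Psi^{\rightarrow}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) can be checked in the faithful representation \eqref{e:pol} over $\Z$, after lifting elements of $D_j$. There $\varphi_p$ acts as $s_p$ when the labels are equal. So each $\Theta$ moves the variables along the strands and multiplies by $\pm f_{j,i+1}(y)$ or by $f_{j,i-1}(y)$. These factors are symmetric in the cable variables of each label. Their product for two outer strands of the same label is symmetric in those two variables. All claims of (1) follow.

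For (2), take a passage through the cable in which at least one crossing of two strands labeled $i$ has been replaced by vertical strands. Dots are allowed anywhere. The diagram is then a product of two pieces standing side by side. In one piece a strand $i$ leaves the zone, and in the other a strand $i$ enters it. The pieces commute, so we may perform the first one first. The intermediate sequence is deficient, and the diagram vanishes in $U$.

All correction terms from sliding a dot have this form. When $\Theta$ is expanded, so do all terms but the one that keeps every crossing. That term is $\pm f_{j,i}(y)\Psi$.
\end{proof}

\begin{prop}\label{p:cabling}
There is a graded isomorphism $e^+Ue^+\cong D\otimes_A\tW(\ul,\bk)$ sending $e(\bi^+)$ to $1\otimes e(\bi)$.
\end{prop}

\begin{proof}
Both sides commute with base change, so let $\Bbbk=\Z$.

\emph{A spanning set.} Take a basis diagram from $\bi^+$ to $\bj^+$. Suppose that a black strand starts in a zone and ends to the right of that zone, and take the rightmost such strand in it. It crosses all later strands of the zone. We may thus choose a reduced expression that begins by moving it out of the zone, and then the diagram lies in $\mathcal J$. The same holds on the left.

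Every other permutation preserves the zones. It is a product, with lengths adding, of a cabled permutation and permutations within the zones. Hence $e^+Ue^+$ is spanned by the elements
\begin{equation}\label{e:cabled}
\psi_w^+\,y^{\mathbf a}\,z\,e(\bi^+),\qquad z\in D.
\end{equation}
Here $\psi_wy^{\mathbf a}e(\bi)$ runs over the $A$-basis of $\tW(\ul,\bk)$ from Proposition~\ref{p:basis}, and $\psi_w^+$ has a $\Psi$ in place of each red--black crossing.

\emph{A module.} Let $\mathbb F$ be the field of fractions of the polynomial ring over $A$ in the outer dots. Formula \eqref{e:pol} makes $H(\bk)$ act on a sum $\mathrm{Rat}$ of copies of $\mathbb F$, one for each black sequence. Horizontal concatenation maps
\[
B=\tW(\bd^1,\gamma^1)\otimes\cdots\otimes\tW(\bd^\ell,\gamma^\ell)\otimes H(\bk)
\]
non-unitally to $\tW(\bd,\bk^+)$. With $A$ acting through the right action of $D$, define
\[
X=\bigl(U_1e(\bu_1)\otimes\cdots\otimes U_\ell e(\bu_\ell)\bigr)\otimes_A\mathrm{Rat},\qquad\mathcal P=\tW(\bd,\bk^+)1_B\otimes_BX.
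\]
By Proposition~\ref{p:basis}, $\mathcal P$ is the direct sum of the spaces $\psi_w\otimes e(\bj)X\cong e(\bj)X$. Here $w$ runs over the shuffles of the $\ell+1$ factors of $\bj$ that keep the red entries in order.

If $e(\bj)X\neq0$, the $j$th factor has all its black entries inside its zone. So no shuffle is deficient, and $\mathcal P$ is a $U$-module. The only shuffle giving $\bi^+$ is the one, $w(\bi)$, which brings the outer strands in from the right without crossing them. Thus
\[
e(\bi^+)\mathcal P=\psi_{w(\bi)}\otimes(D\otimes_A\mathbb F).
\]

\emph{The action.} Let $\Theta_\bi$ be the product of $\Theta^{\leftarrow}$'s along $w(\bi)$. Let $h_\bi\in\mathbb F^\times$ be the product of the $f_{j,i_p}(y_p)$ over all black positions $p$ of $\bi$ and all $\rr_j$ to the right of $p$. By Lemma~\ref{l:slide}(2),
\[
v\mapsto\Theta_\bi\otimes h_\bi^{-1}v=\pm\psi_{w(\bi)}\otimes v
\]
identifies $D\otimes_A\mathbb F$ with $e(\bi^+)\mathcal P$.

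We compute in these coordinates using Lemma~\ref{l:slide}(1). The algebra $D$ acts by left multiplication. Outer dots and outer crossings act by \eqref{e:pol}, since $h_{s_p\bi}=s_ph_\bi$ for adjacent black positions. The elements $\Theta^{\leftarrow}$ and $\Theta^{\rightarrow}$ act by
\[
f_{j,i}(y)\qquad\text{and}\qquad\pm f_{j,i-1}(y)f_{j,i+1}(y)/f_{j,i}(y).
\]
By Lemma~\ref{l:slide}(2) and \eqref{e:ratio}, $\Psi^{\leftarrow}$ acts by $\pm1$ and $\Psi^{\rightarrow}$ by $\pm a_{j,i}(y)$. Up to sign these are the red--black crossings in \eqref{e:pol} for $\tW(\ul,\bk)$.

So \eqref{e:cabled} acts on $e^+\mathcal P$ as $\pm z\otimes\psi_wy^{\mathbf a}e(\bi)$. The algebra $D\otimes_A\tW(\ul,\bk)$ acts faithfully on this space, because $D$ is free over $A$. By Proposition~\ref{p:basis}, $e^+Ue^+$ acts faithfully too, with the same image. The resulting isomorphism is graded, since $\Psi$ has degree $\gamma^j_{i-1}-2\gamma^j_i+\gamma^j_{i+1}=\lambda^j_i-\lambda^j_{i+1}$.
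\end{proof}

\subsection{Main results}

\begin{lemma}\label{l:full}
We have $Ue^+U=U$. The image in $U$ of the cyclotomic ideal is generated by the $e(\bi^+)$ with $i_1$ black.
\end{lemma}

\begin{proof}
The space $Y_j/\sum_iF_iY_j$ has only weights $\geq\lambda^j$, and its $\lambda^j$-weight space is a line. The vector $\chi(\bu_j)$ is a non-zero multiple of $v_{m-1}^{\otimes\lambda^j_m}\otimes\cdots\otimes v_0^{\otimes\lambda^j_1}$. Its $GL_m$-translates span $Y_j$, because bases are Zariski dense among $m$-tuples of vectors. So it is not in $Z_j$, and it spans that line.

Let $\bu$ be the $j$th zone of a sequence that is not deficient. Then $\chi(\bu)$ has weight $\leq\lambda^j$. It is therefore a combination of characters of sequences ending in a black entry and, if the weights agree, of $\chi(\bu_j)$. Apply Proposition~\ref{p:crit} and Theorem~\ref{t:sym}. In the algebra $\tW$ of this zone, $e(\bu)$ lies in the ideal generated by the sequences that begin or end with a black entry, together with $\bu_j$ if it has the same entries as $\bu$. This also holds when the multiplicities in $\bu$ are not decreasing, as the cyclotomic quotient is then zero.

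Insert this relation into the whole sequence. Each term either replaces the zone by $\bu_j$ or moves a black entry out of it, and the other zones are unchanged. Induction on the number of black entries inside zones proves the first claim. A black first entry is never touched in this process, which proves the second.
\end{proof}

\begin{theorem}\label{t:main}
Let $\Bbbk$ be any commutative ring and let $\ul$ be any list of non-empty partitions with at most $m$ rows. If $\bk^+$ is decreasing, then
\[
W(\ul,\bk)\gpmod\simeq\mathcal N_{\ul}^{J(\bk^+)}.
\]
Otherwise $W(\ul,\bk)=0$.
\end{theorem}

\begin{proof}
The algebra $W(\bd,\bk^+)/\mathcal J$ is the quotient of $U$ by the cyclotomic ideal. By Lemma~\ref{l:full} and Proposition~\ref{p:cabling}, the idempotent $e^+$ generates its unit ideal and has corner algebra $D\otimes_AW(\ul,\bk)$. By Lemma~\ref{l:cable} this is a graded matrix algebra over $W(\ul,\bk)$. If $\bk^+$ is decreasing, apply Proposition~\ref{p:ideal}. If it is not, then $W(\bd,\bk^+)=0$.
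\end{proof}

\begin{corollary}
Let $\lambda^j$ be a column of $n_j$ boxes for each $j$, and let $\bk^+$ be decreasing. Then $W(\ul,\bk)\gpmod$ is the idempotent completion of $\SB{\emptyset}{J(\bk^+)}$ modulo the objects $B_p\otimes_RM$ with $p\in L$.
\end{corollary}

\begin{proof}
Here $I=\emptyset$, and the elementary bimodules are induced from the rings $R^{\{p\}}$ with $p\in L$. Such a bimodule $M$ is, up to shift, a summand of $B_p\otimes_RM$. Conversely $B_p\otimes_RM$ is, up to shift, elementary for every Bott--Samelson $M$.
\end{proof}

For $J(\bk^+)=\emptyset$ this quotient is the bimodule form of the anti-spherical category of \cite{RW,LW}.

\section{The need for a quotient}\label{s:sharp}

Let $\Bbbk$ be a field, let $\ell\geq1$, and assume that $\lambda^j_m=0$ for all $j$. Put $a_i=\prod_ja_{j,i}$, so that $\sum_j\lambda^j=\sum_{i<m}(\deg a_i)\omega_i$.

\begin{theorem}\label{t:sharp}
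Suppose that $\sum_j\lambda^j$ is not a fundamental weight. The following are equivalent.
\begin{enumerate}
\item For every $\bk$ with $W(\ul,\bk)\neq0$, the category $W(\ul,\bk)\gpmod$ is equivalent to $\SB IJ$ for some $n$, $I$ and $J$.
\item The weight $\sum_j\lambda^j$ is a multiple of $\omega_1$ or of $\omega_{m-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Reversing the black labels changes the sign of $Q_{i+1,i}$. This is undone by negating the crossings with bottom labels $(i,i+1)$. So (2) implies (1) by Theorem~\ref{t:sym}.

For the converse, note that $R^I\otimes_{R^{S_n}}R^J$ is an indecomposable object of $\SB IJ$, and that every object is a quotient of a sum of its shifts. A homogeneous element of the center of the category that vanishes on it is thus zero. Every indecomposable projective over $W=W(\ul,\bk)$ is, up to shift, a summand of some $e(\bi)W$. Assuming that (2) fails, it is therefore enough to find $\bk$ such that every $e(\bi)$ is killed by a non-zero homogeneous central element.

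Polynomials symmetric in the dots of each label are central. To see that they are non-zero we work over an algebraic closure of the fraction field of $A$, where the $a_i$ are separable and pairwise coprime. Call an $H(\bk)$-module \emph{cyclotomic} if all $a_{i_1}(y_1)e(\bi)$ act by zero. Placing one merged red strand on the left makes it a module over a corner of $W$, by Lemma~\ref{l:merge}. For a monotone run $\bu$ of consecutive labels, let $X(\bu,\xi)$ be the one-dimensional module supported on $\bu$, with dots acting by $\xi$ and crossings by zero.

\emph{Case 1: $a_b$ and $a_{b'}$ are non-constant for some $b<b'$.} Take one black strand of each label from $b$ to $b'$, and let $y_{(c)}$ be the dot on the strand $c$. If $c$ is the first black entry of $\bi$, pulling it to the far left and back shows that $a_c(y_{(c)})e(\bi)=0$. For $c\neq b$, the element $a_c(y_{(c)})$ is non-zero on the cyclotomic module $X((b,\ldots,b'),\xi)$, where $a_b(\xi)=0$. For $c=b$ use the reversed run and a root of $a_{b'}$.

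\emph{Case 2: only $a_c$ is non-constant, with $1<c<m-1$ and $\deg a_c\geq2$.} Take black strands $c-1,c,c,c+1$, and let $y,y'$ be the dots on the two strands $c$. Put
\[
z_1=y_{(c-1)}-y_{(c+1)},\qquad z_2=\frac{a_c(y)-a_c(y')}{y-y'}.
\]
The strands $c\pm1$ cross each other and all red strands invertibly. So if $e(\bi)\neq0$, the first black entry is $c$.

Suppose that the last black entry is also $c$. Pulling either middle strand to the far left shows that its dot equals the first black dot. Thus $z_1e(\bi)=0$. Otherwise move the last black strand invertibly to the far right. The remaining strands satisfy the relations of an algebra $W(\bd,(2,1))$ with $f_0=a_c$, after relabeling as in the first paragraph. There $z_2=0$ by Proposition~\ref{p:ff}, because $f_1=(t-y)(t-y')$ divides $f_0$ in each ring $C(\bj)$. Thus $z_2e(\bi)=0$.

Let $\xi\neq\xi'$ be roots of $a_c$. There is a two-dimensional cyclotomic module supported on $(c,c\pm1,c\mp1,c)$. On it the dots act by $\xi$, the crossing $\psi_2$ exchanges the two lines, and $\psi_1=\psi_3=0$. Here $z_2$ acts by $a_c'(\xi)\neq0$.

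Finally, induce from $X((c,c+1),\xi)\otimes X((c,c-1),\xi')$. The dots act triangularly on the basis of shuffles, with distinct joint eigenvalues, so they are diagonalizable. Each shuffle begins with $c$, with eigenvalue $\xi$ or $\xi'$. The module is therefore cyclotomic, and $z_1$ acts on it by $\xi'-\xi\neq0$.
\end{proof}

\end{document}
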